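\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}\newcommand{\cY}{\mathcal Y}\newcommand{\cD}{\mathcal D}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}\newcommand{\ba}{\mathbf a}
\begin{document}

\begin{center}{\large\bf On the irrationality of some lattice sums with irrational poles}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the sum $T=\sum_w P(w)/Q(w)$, taken over the Gaussian or the Eisenstein integers, when the zeros of $Q$ are irrational algebraic integers. Under a condition on the zeros and the residues, we bound from below the degree of $T$ if $T$ is algebraic. For instance, $\sum_{m,n\in\Z}(m+ni+\sqrt2)^{-4}$ is neither rational nor quadratic. This follows from a theorem on the elliptic analogue of Gel'fond's problem. For a curve with complex multiplication, an elliptic logarithm $\lambda$ and an integer $\beta$ quadratic over the field of multiplications, it excludes algebraic relations between $\lambda$ and $\wp(\beta\lambda)$ of small degree in $\lambda$, whatever their height and their degree in $\wp(\beta\lambda)$.

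\medskip
{\bf MSC:} primary 11J89; secondary 11J72, 11J85
\end{abstract}

\section{\large Introduction}

Let $\cO$ be $\Z[i]$ or $\Z[e^{2\pi i/3}]$, and let $k$ be its field of fractions. Our subject is the arithmetic nature of
$$T=\sum_{w\in\cO}\frac{P(w)}{Q(w)},\qquad P,Q\in\Q[x],$$
where the sum means the limit of the sums over $|w|\le R$.

Much is known about the corresponding sums over $n\ge0$ when the zeros of $Q$ are simple and rational. In 2001, Adhikari, Saradha, Shorey and Tijdeman \cite{asst} deduced from Baker's theorem that such a sum is rational or transcendental. Saradha and Tijdeman \cite{st} decided between these alternatives for $\deg Q=3$, and Yuan and Li \cite{yl} did so for $\deg Q=4$ with the zeros in $[-1,0)$.

Irrational zeros lead to problems of algebraic independence. A sum over all $n\in\Z$ is a rational expression in $\pi$ and the numbers $e^{2\pi i\alpha}$ with $Q(\alpha)=0$. Bundschuh \cite{bun} and Murty and Weatherby \cite{mw} treated special cases unconditionally, and others under conjectures contained in that of Schanuel. In December 2026, OpenAI announced a proof of Schanuel's conjecture and theorems on periods of varieties over number fields; see \cite[Remark 1]{law} and \cite{lx}. We do not use these announcements.

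For sums over $\cO$ the exponential function gives way to an elliptic function. Let $\wp$ be the Weierstrass function of $y^2=4x^3-4x$ or of $y^2=4x^3-4$, respectively, and let $\omega\cO$ be its period lattice. For $z\notin\cO$ and $r\ge2$ we have
\begin{equation}\label{lat}
\sum_{w\in\cO}\frac1{(w-z)^r}=\frac{\omega^r\,\wp^{(r-2)}(\omega z)}{(r-1)!};
\end{equation}
for $r=2$ this uses $\sum_{0<|w|\le R}w^{-2}=0$. Suppose that $P/Q$ vanishes at infinity and that all its residues are zero. If the zeros of $Q$ lie in $k\setminus\cO$, then $T$ is a polynomial in $\omega$ with algebraic coefficients, and Schneider's work of 1937 \cite{sch} shows that $T$ is $0$ or transcendental.

The next case is that of zeros $\beta$ quadratic over $k$. Here one must separate $\omega$ from $\wp(\omega\beta)$. This is the elliptic analogue of Gel'fond's problem on $\log\alpha$ and $\alpha^\beta$. In 1986, Masser and W\"ustholz \cite{mawu} obtained algebraic independence for $\beta$ cubic over $k$. For quadratic $\beta$ the classical method is inconclusive, because its analytic and arithmetic estimates have the same order of magnitude. The question concerns a transcendental point of an elliptic curve, so it is not an instance of Schanuel's conjecture or of the period conjecture over number fields. We know of no earlier irrationality result for such a sum. We prove the following.

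\begin{theorem}\label{t1}
Let $b$ be a positive integer which is not a square, and let $P,Q\in\Q[x]$ with $\deg P<\deg Q$. Suppose that every zero of $Q$ is an algebraic integer in $k(\sqrt b)\setminus k$, of multiplicity at most $\kappa$, and that all residues of $P/Q$ vanish. If $T$ is a nonzero algebraic number, then
$$\kappa\,[\Q(T):\Q]\ge\begin{cases}12,&\cO=\Z[i],\\ 20,&\cO=\Z[e^{2\pi i/3}].\end{cases}$$
\end{theorem}

\begin{corollary}\label{c1}
Put $W_r=\sum_{m,n\in\Z}(m+ni+\sqrt b)^{-r}$. Then $W_r$ is irrational for $r=2,3,4,5,6,8,10$. Moreover, $W_4$ is not quadratic, and $W_2$ is not algebraic of degree at most $5$.
\end{corollary}

Theorem \ref{t1} comes from a result on arbitrary curves with complex multiplication. Let $E:y^2=4x^3-g_2x-g_3$ have algebraic invariants, and put $\exp_E(z)=(\wp(z),\wp'(z))$. Suppose that the endomorphism ring of $E$ is an order $\cO$ of discriminant $-d$ in an imaginary quadratic field $k$. Let $\beta\notin k$ be a root of a monic quadratic polynomial over $\cO$. Let $\lambda\neq0$ be such that $\bp_0=\exp_E(\lambda)$ is an algebraic point, possibly the origin. Put
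$$\bp_1=\exp_E(\beta\lambda),\quad \eta=\wp(\beta\lambda),\quad K_0=k(g_2,g_3,\beta,\bp_0),\quad F=K_0(\bp_1,\lambda).$$
We call an embedding $\sigma:F\to\C$ \emph{analytic} if
$$\sigma\bp_0=\exp_{\sigma E}(\sigma\lambda),\qquad \sigma\bp_1=\exp_{\sigma E}(\sigma\beta\cdot\sigma\lambda).$$
The identity and complex conjugation are two distinct analytic embeddings.

\begin{theorem}\label{t2}
If $\lambda$ and $\eta$ are algebraically dependent, and $F$ has at least $s$ analytic embeddings, then
$$[F:\Q(\eta)]\ge 3\pi\sqrt{\frac3{2d}}\;s.$$
\end{theorem}

Since $6\pi\sqrt{3/16}>8$, the case $s=2$ gives the next statement.

\begin{corollary}
Suppose that $d\le8$ and that $E$ and $\bp_0$ are defined over $k$. Then $\lambda\notin k(\beta,\wp(\beta\lambda),\wp'(\beta\lambda))$. In particular, $\lambda+\wp(\beta\lambda)$ and $\lambda\,\wp(\beta\lambda)$ are irrational.
\end{corollary}

One expects $\lambda$ and $\eta$ to be algebraically independent, which would make every nonzero $T$ in Theorem \ref{t1} transcendental. We do not prove this. Our proof compares the leading constants of the two competing estimates, and so it excludes only bounded degrees.

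We use Laurent's interpolation determinants \cite{lau}. The passage from approximation measures to independence follows Roy and Waldschmidt \cite{rw}, and multiplicities were brought into that step by Laurent and Roy \cite{lr}. Fischler and Nakamaye \cite{fn} studied interpolation by means of Seshadri constants. From the proof that $\pi$ has irrationality exponent $2$ \cite{oai} we take weighted jets, the route from a curve inequality to interpolation, the truncation of the local coordinates, and the expansion in transverse directions. Our zero estimate is of the type in \cite{phi}. The constant in Theorem \ref{t2} rests on two further points. Supersingular primes contribute almost nothing to the denominators, and approximations at all scales are used at the same time.

Section 2 collects the tools. Theorem \ref{t2} is proved in Section 3, and Theorem \ref{t1} in Section 4.

\section{\large Preliminaries}

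We keep the notation of Theorem \ref{t2}. For $m\in\cO$, the endomorphism $[m]$ satisfies $[m]\exp_E(z)=\exp_E(mz)$ and is defined over $K_0$. We write $h$ for the absolute logarithmic height and $\hat h$ for the N\'eron--Tate height of the divisor $(0)$. Thus, for $\bq=(x,y)$,
$$\hat h(\bq)=\tfrac12h(x)+O(1)=\tfrac13h(1:x:y)+O(1),\qquad \hat h([m]\bq)=|m|^2\hat h(\bq).$$
Absolute values on number fields extend the usual ones on $\Q$, and $\|\cdot\|_v$ is the maximum norm.

Let $\mathfrak s$ be the Weierstrass sigma function. The entire map $\Theta=\mathfrak s^3\cdot(1,\wp,\wp')$ gives projective coordinates of $\exp_E$, and
\begin{equation}\label{theta}
\log\|\Theta(z)\|=O(1+|z|^2).
\end{equation}
If $\ba$ is a vector of projective coordinates of $\bq\in E$, a \emph{lift} of $\ba$ is a triple $Z(z)$ of power series which represents $\bq+\exp_E(z)$ and has $Z(0)=\ba$. Two lifts of $\ba$ differ by a scalar factor with constant term $1$.

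Put $G=\mathbb G_a\times E\times E$. As $\beta\notin k$, the subgroup
\begin{equation}\label{leaf}
\{(z,\exp_E(z),\exp_E(\beta z)):z\in\C\}
\end{equation}
is Zariski dense in $G$.

\medskip
\noindent{\bf Theorem A.} (Schneider \cite{sch}) {\it The point $\bp_1$ is not algebraic. Thus $\eta$ is defined and transcendental.}

\medskip
The next statement combines Kleiman's theorem, Serre's vanishing theorem and \cite[Lemma 5.4.24]{laz}; its hypothesis makes $\phi^*\cL-\mathcal E$ ample.

\medskip
\noindent{\bf Theorem B.} {\it Let $\cL$ be an ample line bundle on a smooth complex projective variety $\mathcal X$. Let $\phi$ be the blow-up of a nonzero ideal sheaf $\cI$, with exceptional divisor $\mathcal E$. If $\phi^*\cL-(1+\delta)\mathcal E$ is nef for some $\delta>0$, then $H^1(\mathcal X,\cL^J\otimes\cI^J)=0$ for all large $J$.}

\medskip
We also need some well-known bounds for denominators, whose proof we include. Put $e(z)=-2\wp(z)/\wp'(z)=z+\cdots$.

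\begin{lemma}\label{den}
There are a finite set $\Sigma$ of primes, containing those ramified in $K_0$, and a constant $C\ge1$ with the following property. Put $\rho_p=C$ for $p\in\Sigma$. For $p\notin\Sigma$ put $\rho_p=p^{1/(p-1)}$ if $p$ splits in $k$, and $\rho_p=p^{1/(p^2-1)}$ otherwise. Let $v\mid p$ be a place of a number field $\LL\supset K_0$, and let $\ba\in\LL^3$ represent a point of $E$.

{\rm(i)} There is a lift of $\ba$ whose coefficient of $z^j$ has norm at most $\|\ba\|_v\rho_p^j$ for all $j$.

{\rm(ii)} If $p\notin\Sigma$, there is a lift $W(e(z))$ such that the coefficients of $W$ have norm at most $\|\ba\|_v$. The coefficients of $e$ of index less than $p$ are $v$-integral.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of $2$, $3$, the primes ramified in $K_0$, and those above which the given equation is not integral with good reduction. Work in the affine chart given by a largest coordinate of $\ba$. There the invariant derivation acts on the coordinates by fixed polynomials. Taylor's formula and $|1/j!|_v\le p^j$ give (i) for $p\in\Sigma$.

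Let $p\notin\Sigma$. Translation on the smooth model is given by integral series in the parameter $w=-2x/y$ of the formal group. This gives $W$. The series $e$ is the exponential of the formal group \cite[Ch.~IV]{sil}. Put $q=p$ in the split case and $q=p^2$ in the inert case. In the latter case the reduction is supersingular, by Deuring's theorem \cite[Ch.~13, \S4]{lang}. Since $p$ is unramified in $K_0$, in both cases $[p](w)=pw+\cdots$ is congruent modulo $p$ to a series in $w^q$.

Choose $\varpi$ with $\varpi^{q-1}=p$. Then $[p](\varpi w)/(p\varpi)=w+\cdots$ has integral coefficients. By induction so has $[p^l](\varpi w)/(p^l\varpi)$. Letting $l\to\infty$, we find that $\varpi^{-1}e^{-1}(\varpi w)$ is integral, and hence so is its inverse $\varpi^{-1}e(\varpi z)$. Thus the $j$th coefficient of $e$ has absolute value at most $\rho_p^{j-1}$, which proves (i). For $j<p$ this bound is less than $p$. The coefficient lies in $K_0$, where $p$ is unramified, so it is integral.
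\end{proof}

By Mertens' theorem for arithmetic progressions,
\begin{equation}\label{mert}
\sum_{p\le H}\log\rho_p=\tfrac12\log H+O(1).
\end{equation}

\section{\large Proof of Theorem \ref{t2}}

Let $\sigma_1,\dots,\sigma_s$ be distinct analytic embeddings. We may assume that this set is stable under complex conjugation. None of them is real.

Write $\beta^2=\beta_0+\beta_1\beta$ with $\beta_0,\beta_1\in\cO$. For $y=y_0+y_1\beta\in\cO[\beta]$, $\xi\in\C^*$ and $\bp\in E(\C)$ put
$$y*\bp=[y_0]\bp_0+[y_1]\bp,\qquad \gamma_y=(\xi y,\ y*\bp,\ (\beta y)*\bp)\in G.$$
The map $y\mapsto\gamma_y$ is an injective homomorphism. For $(\xi,\bp)=(\lambda,\bp_1)$ its image lies in (\ref{leaf}).

Fix a small $\delta>0$ and let $S$ be a large integer. Put
$$\|y\|^2=|y_1|^2+|y_0+\beta_1y_1|^2,\qquad \cY=\{y:\|y\|\le S\},\qquad n=|\cY|.$$
Since $\cO^2$ has covolume $d/4$ in $\C^2$, we have $n\sim2\pi^2S^4/d$, and the mean of $\|y\|^2$ on $\cY$ is $(\frac23+o(1))S^2$. Let $H=2\lfloor n/\sqrt{\log n}\rfloor$, and let $L$ be a multiple of $3$ nearest to $(1+4\delta)\sqrt{n/3}$. Then $LS^2=O(n)$. Finally put
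\begin{equation}\label{par}
A=\frac{nH\log H}2,\qquad \tau=\frac{H\log H}8,\qquad N=\frac n{3\pi}\sqrt{\frac d6}.
\end{equation}
Note that $n^2=o(A)$ and $H\tau=o(A)$. The letter $c$ denotes absolute constants. Constants implied by $O$ may depend on $\delta$ and the other fixed data, but not on $S$, $J$, $\xi$, $\bp$ or their field of definition.

Let $\mathcal X=\mathbb P^1\times E\times E$, with coordinate $X$ on $\mathbb P^1$. Let $\cL$ be the exterior product of the line bundles of the divisors $\frac H2(\infty)$, $L(0)$ and $L(0)$. At any $\gamma\in G$ we use the local coordinates
$$(t,u_1,u_2)\mapsto\gamma+\big(t,\ \exp_E(t+u_1),\ \exp_E(\beta t+u_2)\big).$$
The derivations $\partial=\partial/\partial t$ and $\partial_i=\partial/\partial u_i$ are invariant on $G$ and extend to regular vector fields on $\mathcal X$. For $r=(r_1,r_2)$ and $|r|=r_1+r_2$, we give $t^ju^r$ the \emph{weight} $j/H+|r|$. Let $\cI$ be the ideal sheaf which is $(t^H,u_1,u_2)$ at each $\gamma_y$, $y\in\cY$, and is trivial elsewhere. At $\gamma_y$, the monomials of weight less than $J$ form a basis of the quotient by $\cI^J$.

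\begin{proposition}\label{p1}
Let $S$ be large in terms of $\delta$, and suppose that $\bp_0$ and $\bp$ are not both torsion points. Then for all large $J$ the restriction map
$$H^0(\mathcal X,\cL^J)\to H^0(\mathcal X,\cL^J/\cI^J\cL^J)$$
is surjective.
\end{proposition}

\begin{proof}
For an irreducible curve $C\subset\mathcal X$, let $m(C)$ be the sum of
$$\min(H\operatorname{ord}t,\ \operatorname{ord}u_1,\ \operatorname{ord}u_2)$$
over the branches of $C$ at the points $\gamma_y$, $y\in\cY$. This is the intersection number of its strict transform with $\mathcal E$. Since $-\mathcal E$ is positive on contracted curves, Theorem B reduces us to proving $\cL\cdot C\ge(1+\delta)m(C)$. Suppose that this fails for $C$.

If $X$ is constant on $C$, then $C$ contains just one $\gamma_y$, and $t=0$ on $C$. One of the projections $C\to E$ is nonconstant, and its degree is at least $m(C)$. Then $\cL\cdot C\ge Lm(C)$, a contradiction. So $X$ is nonconstant on $C$.

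Put $R=\lceil\log S\rceil$ and $C_l=C+\gamma_l$ for $0\le l\le R$. These curves are distinct. Indeed, for $l\ge1$ the Zariski closure of the group generated by $\gamma_l=(l\xi,[l]\bp_0,[l]\bp)$ maps onto $\mathbb G_a$ and has infinite image in $E\times E$. It therefore has dimension at least $2$ and cannot stabilize $C$.

\smallskip
{\bf Step 1.} Let $\cY'=\cY+\{0,\dots,R\}$, so that $|\cY'|\sim n$. The space $H^0(\cL^J)$ has dimension $(JH/2+1)J^2L^2$, and
$$HL^2/2>(1+2\delta)^3|\cY'|H/6$$
for large $S$. Hence for large $J$ there is a nonzero section $\Phi$ whose expansion at each $\gamma_y$, $y\in\cY'$, has only terms of weight at least $(1+2\delta)J$.

Fix $l$. Among the derivatives $\partial^j\partial_1^{r_1}\partial_2^{r_2}\Phi$, taken in local trivializations, choose one which does not vanish identically on $C_l$ and has the least weight $w=j/H+|r|$. By Leibniz' rule it defines a nonzero section of $\cL^J$ on $C_l$. Counting its zeros at the points $\gamma_{y+l}$ gives
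$$\big((1+2\delta)J-w\big)\,m(C)\le J\cL\cdot C_l=J\cL\cdot C<(1+\delta)Jm(C).$$
Thus all derivatives of $\Phi$ of weight at most $\delta J$ vanish on every $C_l$.

\smallskip
{\bf Step 2.} Regard $\Phi(X,z_1,z_2)$ as a polynomial in $X$ whose coefficients are theta functions with the automorphy factors of $(\mathfrak s(z_1)\mathfrak s(z_2))^{JL}$. If $\vartheta$ is another such theta function, then for every $t$ the product
$$\Phi(X+t,z_1+t,z_2+\beta t)\,\vartheta(z_1-t,z_2-\beta t)$$
has the automorphy factors of $(\mathfrak s(z_1)\mathfrak s(z_2))^{2JL}$. Let $\mathcal F$ be the linear system spanned by its Taylor coefficients in $t$ of order at most $\delta JH/2$, for all $\vartheta$. By Step 1, the derivatives of weight at most $\delta J/2$ of its members vanish on every $C_l$.

Suppose that the base locus of $\mathcal F$ contains a prime divisor $Z$ which is not a fibre of $X$. Then $\partial^j\Phi$ vanishes on $Z$ for all $j\le\delta JH/2$. By the density of (\ref{leaf}), $\partial$ is generically transversal to $Z$. So $\Phi$ has multiplicity greater than $\delta JH/2$ along $Z$. On the other hand, on a general fibre $E\times E$ the divisor of $\Phi$ has degree $2JL$ with respect to the product polarization. This gives $\delta H<4L$, which is false for large $S$.

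Hence $\mathcal F$ has finitely many base points on a general fibre. Two general members meet there in finitely many points, with total multiplicity $8J^2L^2$.

\smallskip
{\bf Step 3.} At a general point of $C_l$, the curve is smooth and not tangent to $\partial$. So its tangent, together with $\partial$ and one of the $\partial_i$, spans the tangent space of $G$. Flowing from $C_l$ along $\partial$ and $\partial_i$ gives local functions $v_1,v_2$ which cut out $C_l$. The members of $\mathcal F$ lie in the ideal generated by the $v_1^jv_2^r$ with $j/H+r>\delta J/2$.

A general fibre is transversal to $C_l$, so $v_1,v_2$ are local coordinates on it. On the fibre the ideal has colength at least $\delta^2HJ^2/8$. The curves $C_l$ meet a general fibre in distinct points. Therefore $(R+1)\delta^2H\le64L^2$. This is false for large $S$, because $L^2/H=O(\sqrt{\log S})$.
\end{proof}

We next bound how well $(\lambda,\bp_1)$ can be approximated by algebraic pairs. Let $\LL\supset K_0$ be a number field, $\xi\in\LL^*$ and $\bp\in E(\LL)$, $\bp\ne0$. For an embedding $\sigma:\LL\to\C$, let $V_\sigma$ be the largest $V\ge0$ for which there are $\nu$ and $\varepsilon$ with
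\begin{equation}\label{close}
\begin{gathered}
\sigma=\sigma_\nu\text{ on }K_0,\qquad |\sigma\xi-\sigma_\nu\lambda|\le e^{-V},\\
\sigma\bp=\exp_{\sigma E}(\sigma_\nu(\beta\lambda)+\varepsilon),\qquad |\varepsilon|\le e^{-V}.
\end{gathered}
\end{equation}
Put $V_\sigma=0$ if there is no such $V$. Define
$$\psi(x)=\begin{cases}\frac34x^{2/3}-\frac12x,&0\le x\le1,\\ \frac14,&x\ge1,\end{cases}\qquad \psi_\delta(x)=\min(\psi(x),x/\delta).$$
Both functions are concave and nondecreasing.

\begin{proposition}\label{p2}
For all large $S$, and all $\LL,\xi,\bp$ as above,
$$\frac A{[\LL:\Q]}\sum_\sigma\psi_\delta\Big(\frac{V_\sigma}A\Big)\le(1+c\delta)\big(Nh(x(\bp))+\tau\big)+O\big(Hh(\xi)+n+[\LL:\Q]\big).$$
\end{proposition}

\begin{proof}
Suppose first that $\bp_0$ and $\bp$ are torsion points. Reduction at two good primes shows that the order $q$ of $\bp$ satisfies $\log q=O([\LL:\Q])$. The period lattice of $\sigma_\nu E$, divided by $\sigma_\nu\lambda$, is a fixed lattice in $k$. So (\ref{close}) says that $\sigma_\nu\beta\notin k$ is within $O(e^{-V})$ of an element of $k$ with denominator $O(q)$. Liouville's inequality gives $V_\sigma=O([\LL:\Q])$, and the assertion follows from $\psi_\delta(x)\le x/\delta$.

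Otherwise Proposition \ref{p1} applies. We keep $S,\xi,\bp$ fixed and let $J\to\infty$.

\smallskip
{\bf Step 1: the determinant.} Choose a basis of the sections of $JL(0)$ consisting of monomials of degree $JL/3$ in the projective coordinates. The products $X^a\mu_1\mu_2$, with $0\le a\le JH/2$ and $\mu_1,\mu_2$ in this basis, form a basis of $H^0(\cL^J)$. For $y\in\cY$, choose coordinate vectors $\ba_{y1},\ba_{y2}\in\LL^3$ of $y*\bp$ and $(\beta y)*\bp$, with lifts $Z_1,Z_2$ over $\LL$. Consider the matrix with rows $(y,j,r)$, where $j/H+|r|<J$, whose entries are the coefficients of $t^ju^r$ in
\begin{equation}\label{ent}
(\xi y+t)^a\,\mu_1\big(Z_1(t+u_1)\big)\,\mu_2\big(Z_2(\beta t+u_2)\big).
\end{equation}
It has $M\sim nHJ^3/6$ rows. By Proposition \ref{p1} it has a nonzero minor $\Delta\in\LL$ of size $M$. Summing over the rows and the columns of $\Delta$, we have
\begin{equation}\label{avg}
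\sum j\sim\frac{MJH}4,\qquad \sum|r|\sim\frac{MJ}2,\qquad \sum a\le(1+c\delta)\frac{MJH}4 .
\end{equation}
The last bound holds even for the sum over all columns of the matrix.

Two operations leave $\Delta$ unchanged, because they act unipotently on the finite local algebra at $\gamma_y$. One is a change of the lifts. The other is an automorphism of this algebra which is tangent to the identity. We may therefore make these choices separately at each place. For a place $v$ put
$$\Lambda_v=\frac{JL}3\sum_{\rm rows}\log\big(\|\ba_{y1}\|_v\|\ba_{y2}\|_v\big)+MJH\log^+|\xi|_v .$$

\smallskip
{\bf Step 2: finite places.} If $v\mid p$ and $p\le H$, Lemma \ref{den}(i) gives
$$\log|\Delta|_v\le\Lambda_v+\log\rho_p\sum(j+|r|).$$
Let $p>H$, so that $p\notin\Sigma$, and let $e_H$ be the part of $e$ of degree less than $H$. The substitution
$$u_1\mapsto e(t+u_1)-e_H(t),\qquad u_2\mapsto e(\beta t+u_2)-e_H(\beta t)$$
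preserves $\cI$ and is tangent to the identity. With the lifts of Lemma \ref{den}(ii), the series (\ref{ent}) is the image under this substitution of
$$(\xi y+t)^a\,\mu_1\big(W_1(e_H(t)+u_1)\big)\,\mu_2\big(W_2(e_H(\beta t)+u_2)\big).$$
As $e_H$ is $v$-integral, we get $\log|\Delta|_v\le\Lambda_v$. By (\ref{mert}) and (\ref{avg}), the finite places together contribute at most $MJ(\tau+O(H))$ to the product formula, beyond the terms $\Lambda_v$.

\smallskip
{\bf Step 3: infinite places.} Let $v$ come from $\sigma$. We omit $\sigma$ from the notation, and $\Theta$ refers to $\sigma E$. Choose bounded elliptic logarithms $z_1,z_2$ of the two points, and take for $Z_i(z)$ the appropriate constant multiple of $\Theta(z_i+z)$. Apply Cauchy's inequality on $|t|=S$, $|u_1|=|u_2|=1$. With (\ref{theta}) and (\ref{avg}) it gives
\begin{align}
\log|\Delta|_v&\le\Lambda_v+\Big(\sum a-\sum j\Big)\log S+O(MJn)\notag\\
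&\le\Lambda_v+MJ\big(c\delta\tau+O(n)\big).\label{arch}
\end{align}

\smallskip
{\bf Step 4: infinite places with $V_\sigma\ge n$.} Put $V=\min(V_\sigma,A)$. By (\ref{close}) we may instead choose the logarithms
$$z_1=\xi y+\varepsilon_1,\quad z_2=\beta\xi y+\varepsilon_2,\qquad |\xi y|\le C_1S,\quad |\varepsilon_i|\le C_1Se^{-V},$$
where $C_1\ge1$ is fixed. Attach to each column the entire function
$$g(z,w_1,w_2)=z^a\mu_1(\Theta(z+w_1))\,\mu_2(\Theta(\beta z+w_2))=\sum_{i,m}g_{i,m}z^iw^m,$$
which does not depend on $y$. Up to a factor depending only on $y$, the series (\ref{ent}) is $g(\xi y+t,\varepsilon_1+u_1,\varepsilon_2+u_2)$. By (\ref{theta}), these factors contribute at most $\Lambda_v+O(MJn)$ to $\log|\Delta|_v$. The remaining entries are
$$\sum_{i,m}g_{i,m}\binom ij(\xi y)^{i-j}\binom{m_1}{r_1}\binom{m_2}{r_2}\varepsilon_1^{m_1-r_1}\varepsilon_2^{m_2-r_2}.$$
The factor multiplying $g_{i,m}$ has absolute value at most $(2C_1S)^{i+|m|}e^{V|r|-V|m|}$. Let $B$ be $H^{1/8}$ or $H^{1/2}$. Cauchy's inequality on $|z|=2C_1SB$, $|w_1|=|w_2|=1$ gives
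$$|g_{i,m}|\le(2C_1SB)^{-i}e^{O(JnB^2)}.$$

Put $\ell=\log B-1$ and $V'=V-\log(2C_1S)-1$. Expand the determinant by the Cauchy--Binet formula, as a sum over sets $I$ of $M$ distinct triples $(i,m_1,m_2)$. Since $\sum e^{-i-|m|}$ converges and $\log M!=o(MJ)$, we obtain
$$\log|\Delta|_v\le\Lambda_v+V\sum|r|-\min_I\sum_I(\ell i+V'|m|)+O(MJnB^2).$$
At most $(U+\ell+2V')^3/(6\ell V'^2)$ triples satisfy $\ell i+V'|m|\le U$. So the minimum is at least $\frac34M(6M\ell V'^2)^{1/3}-M(\ell+2V')$. For large $J$ we conclude that $\log|\Delta|_v\le\Lambda_v-MJ\Gamma$, where
$$\Gamma=\tfrac34(nH\ell V'^2)^{1/3}-\tfrac12V-O(nB^2).$$

Write $x=V/A$. As $S\to\infty$, we have $V'\sim V$ uniformly.

If $x\ge1/\log H$, take $B=H^{1/2}$. Then $nH\ell\sim A$ and $nB^2=o(Ax^{2/3})$. As $\psi(x)\ge x^{2/3}/4$, we get $\Gamma\ge(1-\delta)A\psi(x)$.

If $x<1/\log H$, take $B=H^{1/8}$. Then $nH\ell\sim A/4$, while $Ax^{2/3}\ge n^{4/3}$ and $nB^2\le n^{5/4}$. So $\Gamma\ge Ax^{2/3}/3\ge Ax/\delta$.

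In both cases we may subtract $(1-\delta)MJA\psi_\delta(V_\sigma/A)$ from the right side of (\ref{arch}). This is also allowed when $V_\sigma<n$, since the quantity is then $O(MJn)$.

\smallskip
{\bf Step 5: the product formula.} We have
$$\hat h(y*\bp)+\hat h((\beta y)*\bp)\le(1+\delta)\|y\|^2\hat h(\bp)+O(S^2),$$
and $LS^2/3\sim(1+4\delta)N$. Hence the sum of the $\Lambda_v$, with weights $[\LL_v:\Q_v]/[\LL:\Q]$, is at most
$$MJ\big((1+c\delta)Nh(x(\bp))+Hh(\xi)+O(n)\big).$$
Insert Steps 2--4 in the product formula for $\Delta$ and divide by $(1-\delta)MJ$.
\end{proof}

Assume now that $\cD=[F:\Q(\eta)]$ is finite. Let $\mathcal R$ be the integral closure of $\Q[\eta]$ in $F$. It contains $K_0$ and the coordinates of $\bp_1$. It defines a smooth affine curve $\mathcal C$ over $\Q$, on which $\lambda$ is a rational function, and the $\sigma_\nu$ are complex points of $\mathcal C$. Write $F=\Q(\eta,\theta)$ with $\theta$ integral over $\Z[\eta]$.

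The numbers $\eta_\nu=\sigma_\nu\eta$ are transcendental. So for some $r_0<1$ all branches of $\theta$ are holomorphic and distinct on each closed disc $|\eta-\eta_\nu|\le r_0$. Let $U_\nu\subset\mathcal C(\C)$ be the sheet through $\sigma_\nu$ over this disc. We take $r_0$ so small that the $U_\nu$ are disjoint and contain no zero or pole of $\lambda$. For $\zeta\in U_\nu$ put $V(\zeta)=-\log|\eta(\zeta)-\eta_\nu|$.

Fix real numbers $1\ge x_1\ge\dots\ge x_m>0$, and put
$$\Psi=\sum_{l=1}^m\psi(x_l),\qquad \Omega=\sum_{l=1}^m lx_l .$$
Take $\delta$ so small that $\psi_\delta(x_l)=\psi(x_l)$ for all $l$, and put
\begin{equation}\label{D}
D=\Big\lceil\Big(\frac{(1+\delta)s\Omega AN}{\cD\tau}\Big)^{1/2}\Big\rceil,\qquad \mu=\frac{D\tau}N .
\end{equation}
Then $D\asymp n$ and $\mu\asymp\tau$. In particular $D=O(\mu)$ and $\mu=o(A)$.

\begin{proposition}\label{p3}
For large $S$ there is a nonzero $f\in\mathcal R$ whose zeros $\zeta\in\mathcal C(\C)$, counted with multiplicity, satisfy
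$$\sum_\zeta1\le\cD D+O(1),\qquad \sum_\zeta h(\eta(\zeta))\le\cD\mu+O(D),$$
and, for each $\nu$, as $S\to\infty$,
$$\sum_{\zeta\in U_\nu}\psi_\delta\big(V(\zeta)/A\big)\ge\Psi-o(1).$$
\end{proposition}

\begin{proof}
Consider the sums $\sum_{i<\cD}\sum_{l<D}c_{il}\theta^i\eta^l$ with integers $0\le c_{il}\le e^\mu$. There are at least $e^{\cD D\mu}\ge e^{(1+\delta)s\Omega A}$ of them, and all their branches are bounded by $e^{O(\mu)}$ on the discs above. We seek a nonzero difference $f$ of two of them whose Taylor coefficients $f_{\nu,j}$ at $\sigma_\nu$, in the coordinate $\eta-\eta_\nu$, satisfy
\begin{equation}\label{box}
|f_{\nu,j}|\le e^{-A(x_{j+1}+\dots+x_m)}\qquad(0\le j<m).
\end{equation}
It is enough to treat one embedding from each conjugate pair. This requires $e^{s\Omega A+O(\mu)}$ boxes, so $f$ exists by the box principle.

The norm of $f$ is a nonzero polynomial in $\Z[\eta]$. Its degree is at most $\cD D+O(1)$, and its logarithmic Mahler measure is at most $\cD\mu+O(D)$. Its roots, with multiplicity, are the numbers $\eta(\zeta)$. This proves the first two assertions.

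On the circle $|\eta-\eta_\nu|=r_0$, the logarithm of the absolute value of the norm has mean at least $(\cD D+O(1))\log r_0$. The other branches of $f$ are bounded by $e^{O(\mu)}$. So the mean of $\log|f|$ on the boundary of $U_\nu$ is at least $-O(\mu)$.

Choose $x_0>0$ such that $\psi_\delta$ is linear on $[0,x_0]$, and let $x_0\le x\le1$. On the circle of radius $e^{-Ax}$ in $U_\nu$, (\ref{box}) and Cauchy's inequality for the remaining coefficients give
$$\log|f|\le-A\sum_{l=1}^m\min(x,x_l)+O(\mu).$$
Jensen's formula for the two circles now yields, uniformly in $x$,
\begin{equation}\label{jen}
\sum_{\zeta\in U_\nu}\min\big(x,V(\zeta)/A\big)\ge\sum_{l=1}^m\min(x,x_l)-o(1).
\end{equation}
By concavity, $\psi_\delta(x')=\int\min(x,x')\,d\chi(x)$ for the finite positive measure $\chi=-d\psi_\delta'$, which is supported on $[x_0,1]$. Integrating (\ref{jen}) against $\chi$ gives the last assertion.
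\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.} By Theorem A, the algebraic dependence of $\lambda$ and $\eta$ means that $\cD$ is finite. Take $f$ from Proposition \ref{p3}, and consider a closed point of $\mathcal C$ at which $f$ vanishes. Its residue field $\LL$ is a number field containing $K_0$, and the embeddings of $\LL$ are the complex zeros above it. Zeros and poles of $\lambda$ may be discarded, since they give no point of any $U_\nu$.

At each remaining closed point, let $\xi$ and $\bp$ be the values of $\lambda$ and $\bp_1$. The fixed algebraic relation between $\lambda$ and $\eta$ gives $h(\xi)=O(1+h(x(\bp)))$. The elements of $K_0$ are constant on $U_\nu$, and $\lambda$ and $\bp_1$ are holomorphic there. So if the embedding $\sigma$ is a point $\zeta\in U_\nu$, then $V_\sigma\ge V(\zeta)-O(1)$.

Multiply the inequality of Proposition \ref{p2} by $[\LL:\Q]$ and by the multiplicity of the zero, and sum over the closed points. Proposition \ref{p3} gives
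\begin{align*}
sA(\Psi-o(1))&\le(1+c\delta)\cD(N\mu+D\tau)+O(H\tau+n^2)\\
&=2(1+c\delta)\cD D\tau+o(A).
\end{align*}
Insert (\ref{D}), let $S\to\infty$, and then let $\delta\to0$. By (\ref{par}),
$$\cD\ge s\,\frac{\Psi^2}{\Omega}\cdot\frac A{4N\tau}=s\,\frac{\Psi^2}\Omega\cdot3\pi\sqrt{\frac6d}.$$
Finally take $x_l=(1+l/q)^{-3}$ and $m=q^2$, and let the integer $q$ tend to infinity. Then
$$\frac\Psi q\to\int_0^\infty\Big(\frac3{4(1+u)^2}-\frac1{2(1+u)^3}\Big)du=\frac12,\qquad \frac\Omega{q^2}\to\int_0^\infty\frac{u\,du}{(1+u)^3}=\frac12 .$$
Thus $\Psi^2/\Omega\to\frac12$, which proves the theorem.\hfill$\Box$

\section{\large Proof of Theorem \ref{t1}}

Let $E$ be the curve over $\Q$ used in (\ref{lat}), and put $K=k(\sqrt b)$. The field $K$ is Galois of degree $4$ over $\Q$. Since $\cO$ is principal, the ring of integers of $K$ has the form $\cO+\cO\beta$. The hypotheses give
$$\frac{P(x)}{Q(x)}=\sum_\alpha\sum_{r=2}^\kappa\frac{a_{\alpha,r}}{(x-\alpha)^r},\qquad a_{\alpha,r}\in K,$$
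where $\alpha=\alpha_0+\alpha_1\beta$ with $\alpha_0,\alpha_1\in\cO$ and $\alpha_1\ne0$. Regard the derivatives of $\wp$ as rational functions on $E$ over $\Q$, and put
$$\varphi(U)=\sum_\alpha\sum_{r=2}^\kappa\frac{a_{\alpha,r}}{(r-1)!}\big(\wp^{(r-2)}\circ[\alpha_1]\big)\,U^r\in K(E)[U].$$

Let $\iota\in\operatorname{Gal}(K/\Q)$ and $\epsilon\in\cO^*$. By Theorem A, the point $\exp_E(\iota(\beta)\epsilon\omega)$ is not algebraic. So there is a homomorphism $K(E)[U]\to\C$ which is $\iota$ on $K$, sends the generic point of $E$ to this point, and sends $U$ to $\epsilon\omega$. These $4|\cO^*|$ homomorphisms are distinct.

The conjugate of $[\alpha_1]$ by $\iota$ is $[\iota\alpha_1]$, and $\iota(\alpha_0)\epsilon\omega$ is a period. Also $\wp^{(r-2)}(\epsilon z)=\epsilon^{-r}\wp^{(r-2)}(z)$. Hence the image of $\varphi$ is
$$\sum_{\alpha,r}\frac{\iota(a_{\alpha,r})}{(r-1)!}\,\omega^r\,\wp^{(r-2)}(\omega\,\iota\alpha).$$
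Since $P/Q\in\Q(x)$, the automorphism $\iota$ permutes the partial fractions. By (\ref{lat}), this image equals $T$ for every $\iota$ and $\epsilon$.

Suppose that $T$ is a nonzero algebraic number, with minimal polynomial $g$ over $\Q$. Then $\varphi\neq0$, so $\varphi$ is nonconstant in $U$. As $[K(E):\Q(x)]=8$, the algebra
$$\mathcal B=K(E)[U]/\big(g(\varphi(U))\big)$$
has dimension at most $8\kappa[\Q(T):\Q]$ over $\Q(x)$. Each of our homomorphisms factors through one of its residue fields.

Suppose that $s\ge1$ of them factor through a given residue field. Any one of them identifies that field with the field $F$ of Theorem \ref{t2}, formed with $\lambda=\epsilon\omega$ and $\iota(\beta)$. All $s$ of them then become analytic embeddings of $F$. Applying Theorem \ref{t2} to each such residue field and adding, we obtain
$$8\kappa[\Q(T):\Q]\ge 3\pi\sqrt{\frac3{2d}}\cdot4|\cO^*|.$$
For $d=4$ and $|\cO^*|=4$ this gives $\kappa[\Q(T):\Q]>11.5$. For $d=3$ and $|\cO^*|=6$ it gives $\kappa[\Q(T):\Q]>19.9$. This proves Theorem \ref{t1}.\hfill$\Box$

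\medskip
\noindent{\bf Proof of Corollary \ref{c1}.} The rational function
$$\tfrac12b^{r/2}\big((x+\sqrt b)^{-r}+(-1)^r(x-\sqrt b)^{-r}\big)$$
lies in $\Q(x)$, and its sum over $\Z[i]$ is $b^{r/2}W_r$. The zeros of $\wp^{(r-2)}$ on $E$ are algebraic points, so $W_r\ne0$ by (\ref{lat}) and Theorem A. By Theorem \ref{t1}, the number $b^{r/2}W_r$ is not algebraic of degree less than $12/r$. This gives the assertions for even $r$. For $r=3,5$, a rational value of $W_r$ would make $b^{r/2}W_r$ quadratic, whereas $2<12/r$.\hfill$\Box$

\end{document}
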